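\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
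\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rM}{\mathrm{M}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Proj}{\mathrm{Proj}\,}
\newcommand{\Spec}{\mathrm{Spec}\,}

\begin{document}

\title[Extensions and deformations of moduli space]{Extensions and deformations of \\ moduli space of vector bundles on a curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the moduli space of semistable vector bundles with fixed determinant on a curve is an ample divisor on a normal projective variety other than a cone. Among all genera, ranks and degrees, this happens in exactly three cases. We also show that, apart from four classical cases, every formal deformation of the ring of generalized theta functions comes from a deformation of the curve.
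\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper answers two questions about the moduli space of vector bundles on a curve, for every genus, rank and degree. The first is whether the moduli space is a hyperplane section of a larger variety. The second is how its homogeneous coordinate ring deforms.

Take a smooth projective curve $C$ of genus $g \ge 2$, an integer $r \ge 2$, and a line bundle $L$ of degree $d$ on $C$. We do not assume that $r$ and $d$ are coprime. Semistable bundles of rank $r$ and determinant $L$ have a moduli space $\rM = \rM(r, L)$. It is a locally factorial Fano variety of dimension $n = (r^{2}-1)(g-1)$, and its Picard group is generated by an ample line bundle $\Theta$ \cite{DN89}.

In four cases, $\rM$ has a well-known description as a weighted complete intersection. It is $\PP^{3}$, an intersection of two quadrics, the Coble quartic (or its hyperelliptic limit), or a double cover of $\PP^{8}$. We recall these models in Example \ref{ex:classical}.

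\begin{definition}\label{def:classical}
We call $\rM$ \emph{classical} if either $(g, r) = (2, 2)$, or $(g, r) \in \{(3, 2), (2, 3)\}$ and $r$ divides $d$.
\end{definition}

\subsection{Extension problem}

An \emph{extension} of a projective variety $V$ is a normal projective variety $Y$ that contains $V$ as an ample Cartier divisor. Any ample line bundle $A$ on a normal $V$ gives the extension
\[
	Y = \Proj R(V, A)[t], \qquad R(V, A) := \bigoplus_{j \ge 0}\rH^{0}(V, A^{j}), \qquad \deg t = 1,
\]
in which $V = \{t = 0\}$. We call it a \emph{cone}. The extension problem asks whether there are any others.

Sommese found the first large classes of manifolds with no smooth extension, abelian varieties among them \cite{Som76}. Fujita and B\u{a}descu related the problem to the groups $\rH^{1}(V, T_{V} \otimes A^{-j})$ \cite{Fuj82, Bad90}, and Watanabe classified the smooth extensions of homogeneous varieties \cite{Wat08}. We refer to \cite{Lop23} for a survey. To our knowledge, the problem has not been settled for $\rM(r, L)$. The answer is as follows.

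\begin{theoremletter}\label{thm:extension}
The moduli space $\rM(r, L)$ has an extension that is not a cone if and only if one of the following holds:
\begin{enumerate}
\item $g = 2$, $r = 2$ and $d$ is odd;
\item $g = 3$, $r = 2$ and $d$ is even;
\item $g = 2$, $r = 3$ and $d$ is divisible by three.
\end{enumerate}
\end{theoremletter}

Thus the classical models have no analogue in higher genus or rank, even if one allows an arbitrary smooth ambient variety.

\begin{corollary}\label{cor:ci}
If $\rM$ is not classical, then it is not a complete intersection of ample divisors in any smooth projective variety of larger dimension.
\end{corollary}

\subsection{Deformations of the ring of theta functions}

When $(r, d) = 1$, Narasimhan and Ramanan proved that $\rM$ and $C$ have the same deformations \cite{NR75}. Hitchin later computed the first cohomology of the tangent bundle by means of Higgs bundles \cite{Hit90}. The ring $R(\rM, \Theta)$ of generalized theta functions can have more deformations than $\rM$, because a deformation of a ring need not respect its grading. For instance, the affine cone over an intersection of two quadrics is smoothable. We show that nothing of this kind occurs beyond the classical cases.

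For a $\CC$-algebra $R$, let $T^{1}_{R}$ be the space of its first order deformations. It is graded when $R$ is.

\begin{theoremletter}\label{thm:deformation}
Suppose that $\rM$ is not classical, and let $R = R(\rM, \Theta^{m})$ with $m \ge 1$. Then $T^{1}_{R}$ is concentrated in degree zero, and $T^{1}_{R} \cong \rH^{1}(C, T_{C})$. The universal formal deformation of $C$ induces miniversal formal deformations of both $R$ and $\rM$.
\end{theoremletter}

The statement includes the singular moduli spaces. The description of $T^{1}_{R}$ fails in each classical case (Remark \ref{rmk:sharp}).

\subsection{Cohomology of the tangent bundle}

Both results rest on a vanishing theorem on the stable locus $\rM^{s} \subset \rM$.

\begin{theoremletter}\label{thm:vanishing}
If $\rM$ is not classical, then
\[
	\rH^{1}(\rM^{s}, T_{\rM^{s}} \otimes \Theta^{k}) \cong
	\begin{cases}
	\rH^{1}(C, T_{C}), & k = 0,\\
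	0, & k \ne 0.
	\end{cases}
\]
\end{theoremletter}

The proof reduces to the cohomology of the adjoint Poincar\'e bundle, twisted by $\Theta^{k}$. Several parts of this cohomology are known. For $k \ge 0$, Teleman computed it on the moduli stack \cite{Tel98}, and we use his result. On the smooth moduli spaces, the case $k = 0$ is treated in \cite{NR75, BM19, LM22}, and the case $k = -1$ in \cite{BM19, LM22} under lower bounds on the genus. We treat all negative $k$ on the stack by Hecke modifications. When $g$ or $r$ is large, the passage to the stable locus is a codimension estimate. To reach the exact list of exceptions, we also have to remove strata of codimension three. There we use the local cohomology argument that underlies the quantization theorems of Teleman and Halpern-Leistner \cite{Tel00, HL15}.

\subsection{Structure of the paper}

Section \ref{sec:moduli} collects the facts that we need about the moduli stack and its non-stable locus. We compute cohomology on the stack in Section \ref{sec:stack} and on the stable locus in Section \ref{sec:stable}. Theorems \ref{thm:vanishing}, \ref{thm:deformation} and \ref{thm:extension} are proved, in this order, in the last three sections.

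\subsection*{Conventions}

The base field is $\CC$, and $C$ is connected. We write $(r, d)$ for the greatest common divisor and set $h := r/(r, d)$. The projections from a product of $C$ with a moduli space or stack are $p$ (to $C$) and $q$ (to the other factor). We often omit pull-backs of line bundles from the notation.

\section{Moduli stack and its non-stable locus}\label{sec:moduli}

In this section we fix notation and list the cases in which the non-stable locus has small codimension.

\subsection{Basic properties}\label{ssec:basic}

Let $\cM = \cM(r, L)$ be the stack of rank $r$ bundles $E$ on $C$ equipped with an isomorphism $\det E \cong L$. It is smooth and irreducible of dimension $n$. The open substack $\cM^{ss}$ of semistable bundles has $\rM$ as its good moduli space, and the stable locus $\cM^{s}$ is a $\mu_{r}$-gerbe over the smooth variety $\rM^{s}$. Pulling back a vector bundle along either map does not change its cohomology.

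For a vector bundle $F$ on $C$, let $\cD_{F}$ be the line bundle on $\cM$ with fiber
\[
	\det R\Gamma(C, E \otimes F)^{-1}
\]
at $E$. From now on, $F$ is a fixed bundle of rank $h$ with $\chi(E \otimes F) = 0$ for $E \in \cM$. The restriction of $\cD_{F}$ to $\cM^{ss}$ is the pull-back of $\Theta$ \cite{DN89}, so we also write $\Theta$ for $\cD_{F}$.

Let $\cA$ be the bundle of traceless endomorphisms of the universal bundle on $C \times \cM$, and let $\cA_{x}$ be its restriction to $x \times \cM$. Scalars act trivially on $\cA$, so it descends to $C \times \rM^{s}$. There we have
\begin{equation}\label{eqn:tangent}
	q_{*}\cA = 0, \qquad R^{1}q_{*}\cA \cong T_{\rM^{s}}.
\end{equation}

The variety $\rM$ is a GIT quotient of a smooth variety, so it has rational singularities \cite{Bou87}. Its dualizing sheaf is $\Theta^{-2(r, d)}$ \cite[Theorem F]{DN89}. Kawamata-Viehweg vanishing and Serre duality give
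\begin{equation}\label{eqn:linebundles}
	\rH^{i}(\rM, \Theta^{k}) = 0 \qquad \text{for } 0 < i < n \text{ and } k \in \ZZ.
\end{equation}
Unless $(g, r) = (2, 2)$, the complement of $\rM^{s}$ in $\rM$ has codimension at least three. Indeed, the polystable bundles with a summand of rank $s$ form a locus of codimension $2s(r-s)(g-1) - 1$.

\begin{example}\label{ex:classical}
The classical moduli spaces are the following.
\begin{enumerate}
\item For $g = r = 2$, $\rM$ is $\PP^{3}$ if $d$ is even, and a smooth intersection of two quadrics in $\PP^{5}$ if $d$ is odd \cite{New68, NR69}.
\item For $g = 3$, $r = 2$ and $d$ even, $\rM$ is a quartic in $\PP^{7}$ if $C$ is not hyperelliptic \cite{NR87}. If $C$ is hyperelliptic, it is a double cover of a smooth quadric in $\PP^{7}$ \cite{DR76}.
\item For $g = 2$, $r = 3$ and $3 \mid d$, $\rM$ is a double cover of $\PP^{8}$ \cite{Las96, Ort05}.
\end{enumerate}
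In each case $\Theta$ is the pull-back of $\cO(1)$. By the formula for the dualizing sheaf, the two double covers are branched along a quartic section and a sextic, respectively. Hence they are complete intersections in $\PP(1^{8}, 2)$ and $\PP(1^{9}, 3)$, and they avoid the singular point of the ambient space.
\end{example}

\subsection{Codimension of the non-stable locus}\label{ssec:codim}

Set $\cZ := \cM \setminus \cM^{s}$. For $0 < s < r$ and $e \in \ZZ$, let $\cP_{s, e}$ be the stack of exact sequences of vector bundles
\begin{equation}\label{eqn:ses}
	0 \to E_{1} \to E \to E_{2} \to 0,
\end{equation}
where $E \in \cM$ and $E_{1}$ has rank $s$ and degree $e$. It is smooth and irreducible. Put $\delta := re - sd$. By Riemann-Roch,
\begin{equation}\label{eqn:codim}
	n - \dim \cP_{s, e} = -\chi(E_{1}^{*} \otimes E_{2}) = s(r-s)(g-1) + \delta.
\end{equation}
The locus $\cZ$ is the locally finite union of the images of the $\cP_{s, e}$ with $\delta \ge 0$.

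\begin{lemma}\label{lem:codim}
Suppose that $\rM$ is not classical. Then $\cZ$ has codimension at least three. It has codimension at least four, except in the following cases:
\begin{enumerate}
\item[(I)] $(g, r) \in \{(3, 2), (2, 3)\}$ and $r \nmid d$;
\item[(II)] $(g, r) \in \{(4, 2), (2, 4)\}$ and $r \mid d$.
\end{enumerate}
The components of codimension three come from stacks $\cP_{s, e}$ with $\delta = 1$ in Case \textup{(I)}, and with $\delta = 0$ and $s \in \{1, r-1\}$ in Case \textup{(II)}.
\end{lemma}

\begin{proof}
Let $b = s(r-s)(g-1)$, and suppose that $b + \delta \le 3$. If $b = 1$, then $(g, r) = (2, 2)$, which is excluded. If $b = 2$, then $(g, r)$ is $(3, 2)$ or $(2, 3)$. Here $r$ is a prime that does not divide $d$, so $\delta \ne 0$, and hence $\delta = 1$. If $b = 3$, then $(g, r)$ is $(4, 2)$ or $(2, 4)$, $s \in \{1, r-1\}$, and $\delta = 0$. The last two conditions force $r \mid d$.
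\end{proof}

\section{Cohomology via Hecke modification}\label{sec:stack}

The goal of this section is the following computation on the whole stack. It needs no assumption on $(g, r, d)$.

\begin{proposition}\label{prop:stack}
Let $x \in C$.
\begin{enumerate}
\item If $k \ne 0$, then $\rH^{i}(\cM, \cA_{x} \otimes \Theta^{k}) = 0$ for all $i > 0$.
\item The space $\rH^{1}(\cM, \cA_{x})$ is one-dimensional, and $\rH^{i}(\cM, \cA_{x}) = 0$ for $i \ne 1$.
\end{enumerate}
\end{proposition}

\subsection{Negative twists}

\begin{lemma}\label{lem:negative}
If $k < 0$, then $\rH^{i}(\cM, \cA_{x} \otimes \Theta^{k}) = 0$ for every $i$.
\end{lemma}

\begin{proof}
Choose distinct points $y_{1}, \dots, y_{N} \in C \setminus \{x\}$. Let $\cH$ be the stack of inclusions $E' \subset E$ with $E \in \cM$ and $E/E' \cong \bigoplus \CC(y_{j})$. It has two projections
\[
	\alpha : \cH \to \cM, \qquad \beta : \cH \to \cM' := \cM\bigl(r, L(-\textstyle\sum y_{j})\bigr),
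\]
which remember $E$ and $E'$. Both are $(\PP^{r-1})^{N}$-bundles.

Let $\lambda_{j}$ be the line bundle on $\cH$ with fiber $(E/E')_{y_{j}}$. Along a fiber of $\beta$, this is the tautological line in $E'(y_{j})|_{y_{j}}$, so it has degree $-1$ on the $j$-th factor. The determinant of cohomology is multiplicative, so
\[
	\alpha^{*}\Theta \cong \beta^{*}\cD_{F} \otimes \bigotimes_{j}\lambda_{j}^{-h}.
\]
Since $E$ and $E'$ agree near $x$, the bundle $\alpha^{*}\cA_{x}$ is pulled back from $\cM'$. Therefore $\alpha^{*}(\cA_{x} \otimes \Theta^{k})$ restricts to a direct sum of copies of $\cO(kh, \dots, kh)$ on each fiber of $\beta$. As $kh < 0$, its direct images $R^{j}\beta_{*}$ vanish for $j < N(r-1)$. Using $R\alpha_{*}\cO_{\cH} = \cO_{\cM}$ and the Leray spectral sequence for $\beta$, we obtain
\[
	\rH^{i}(\cM, \cA_{x} \otimes \Theta^{k}) \cong \rH^{i}(\cH, \alpha^{*}(\cA_{x} \otimes \Theta^{k})) = 0 \qquad \text{for } i < N(r-1).
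\]
The number $N$ is arbitrary, so the lemma follows.
\end{proof}

\subsection{Nonnegative twists}

Let $\cM_{0} = \cM(r, \cO_{C})$ be the stack of $\mathrm{SL}_{r}$-bundles, and let $\cL = \cD_{\cO_{C}}$. A dominant weight $\lambda$ and a point $z \in C$ define an evaluation bundle $V_{\lambda}(z)$ on $\cM_{0}$. Let $\theta$ be the highest root and $\rho$ the half sum of the positive roots. We say that $\lambda$ \emph{has level at most $c$} if $\langle \lambda, \theta^{\vee}\rangle \le c$. We use Teleman's Borel-Weil-Bott theorem in the following form.

\begin{theorem}[\cite{Tel98}]\label{thm:Teleman}
Let $c \ge 0$, let $z_{1}, \dots, z_{m} \in C$ be distinct, and set $W = \cL^{c} \otimes \bigotimes V_{\lambda_{j}}(z_{j})$. Let the affine Weyl group act at level $c + r$.
\begin{enumerate}
\item If every $\lambda_{j}$ has level at most $c$, then $W$ has no higher cohomology.
\item If some $\lambda_{j} + \rho$ lies on an affine wall, then $W$ has no cohomology.
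\item Otherwise, let $w_{j}$ be the element for which $\mu_{j} = w_{j}(\lambda_{j} + \rho) - \rho$ is dominant of level at most $c$. Then
\[
	\rH^{i}(\cM_{0}, W) \cong \rH^{i - \sum \ell(w_{j})}\bigl(\cM_{0}, \cL^{c} \otimes \textstyle\bigotimes V_{\mu_{j}}(z_{j})\bigr).
\]
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Proposition \ref{prop:stack}]
By Lemma \ref{lem:negative}, we may assume that $k \ge 0$. Fix $y \ne x$. Tensoring with a line bundle identifies $\cM$ with a stack for which $L = \cO_{C}(dy)$ and $0 \le d < r$, and this preserves $\cA_{x}$ and $\Theta$. So we may assume that $L$ has this form.

Consider the stack of inclusions $E' \subset E$ with $E \in \cM$ and $E/E' \cong \CC(y)^{d}$. Its projections $\alpha$ to $\cM$ and $\beta$ to $\cM_{0}$ are Grassmannian bundles. On $\cM_{0}$ the determinant of each fiber of the universal bundle is trivial, so $\cD_{F} \cong \cL^{h}$. With $c = kh$, we get
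\[
	\alpha^{*}\Theta^{k} \cong \beta^{*}\cL^{c} \otimes \det\bigl((E/E')_{y}\bigr)^{-c}.
\]
The last factor is the $c$-th power of the Pl\"ucker bundle along the fibers of $\beta$. By the Borel-Weil theorem,
\[
	\rH^{i}(\cM, \cA_{x} \otimes \Theta^{k}) \cong \rH^{i}(\cM_{0}, \cL^{c} \otimes V_{\theta}(x) \otimes V_{c\varpi}(y)),
\]
where $\varpi$ is a fundamental weight, or $\varpi = 0$ if $d = 0$. The weight $c\varpi$ has level at most $c$, and $\langle \theta + \rho, \theta^{\vee}\rangle = r + 1$.

We apply Theorem \ref{thm:Teleman}. If $c \ge 2$, then $\theta$ has level at most $c$. If $c = 1$, then $\theta + \rho$ is on a wall. This proves Item (1). If $c = 0$, the affine simple reflection sends $\theta + \rho$ to $\rho$. Hence $\rH^{i}(\cM, \cA_{x}) \cong \rH^{i-1}(\cM_{0}, \cO)$, which is $\CC$ for $i = 1$ and zero otherwise.
\end{proof}

\section{Restriction to the stable locus}\label{sec:stable}

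Throughout this section, $\rM$ is not classical. We show that removing $\cZ$ does not change the cohomology in degrees up to two.

\begin{proposition}\label{prop:restriction}
For every $x \in C$, $k \in \ZZ$ and $i \le 2$, the restriction map
\[
	\rH^{i}(\cM, \cA_{x} \otimes \Theta^{k}) \to \rH^{i}(\cM^{s}, \cA_{x} \otimes \Theta^{k}) = \rH^{i}(\rM^{s}, \cA_{x} \otimes \Theta^{k})
\]
is an isomorphism.
\end{proposition}

\subsection{Local cohomology}

Let $V$ be a vector bundle on $\cM$. Since $\cM$ is smooth, local cohomology with coefficients in $V$ vanishes in degrees less than the codimension of the support. In Cases (I) and (II) of Lemma \ref{lem:codim}, we also need to control $\rH^{3}_{\cZ}(\cM, V)$.

\begin{lemma}\label{lem:local}
Let $\cU \subset \cM$ be a quasi-compact open substack such that $\cZ \setminus \cU$ has codimension at least four in $\cM$. Suppose that $\cZ^{\circ} := \cZ \cap \cU$, with its reduced structure, is smooth of pure codimension three, with normal bundle $N$. If
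\[
	W_{j} := V|_{\cZ^{\circ}} \otimes \det N \otimes \Sym^{j}N
\]
has no nonzero section for any $j \ge 0$, then $\rH^{3}_{\cZ}(\cM, V) = 0$.
\end{lemma}

\begin{proof}
By excision and the codimension assumption, $\rH^{3}_{\cZ}(\cM, V)$ injects into $\rH^{3}_{\cZ^{\circ}}(\cU, V)$. The latter is the space of global sections of the third local cohomology sheaf. This sheaf has an increasing exhaustive filtration by pole order, and its graded pieces are the $W_{j}$. By quasi-compactness, every section lies in a finite step of the filtration, so it is zero.
\end{proof}

\begin{lemma}\label{lem:caseI}
In Case \textup{(I)}, $\rH^{3}_{\cZ}(\cM, \cA_{x} \otimes \Theta^{k}) = 0$ for $k \ge -1$.
\end{lemma}

\begin{proof}
Here $(r, d) = 1$, so $\cZ$ is the unstable locus. Let $\cZ^{\circ}$ be the Harder-Narasimhan stratum of sequences \eqref{eqn:ses} with $\delta = 1$ and with $E_{1}, E_{2}$ semistable. It is smooth of codimension three, and its normal space at $E$ is $\Ext^{1}(E_{1}, E_{2})$ \cite{AB83}. By Lemma \ref{lem:codim}, all other strata have larger codimension. We remove from $\cM$ the closure of their union and call the result $\cU$. The stratum $\cZ^{\circ}$ has the smallest nontrivial Harder-Narasimhan polygon, so $\cU = \cM^{s} \cup \cZ^{\circ}$. Thus Lemma \ref{lem:local} applies to $\cU$.

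Take $E \in \cZ^{\circ}$, with extension class $\xi \in \Ext^{1}(E_{2}, E_{1})$. Let $\GG_{m}$ act on $E_{1}$ with weight $r - s$ and on $E_{2}$ with weight $-s$. The extensions with classes $t\xi$ define a map $[\mathbb{A}^{1}/\GG_{m}] \to \cZ^{\circ}$, where $\mathbb{A}^{1}$ has weight $r > 0$. An equivariant bundle on $\mathbb{A}^{1}$ has no nonzero invariant section if all weights of its fiber at the origin are negative.

At the origin, $N$ has weight $-r$, and the weights of $\cA_{x}$ are at most $r$. Since $h = r$, we have $\chi(E_{1} \otimes F) = 1$ and $\chi(E_{2} \otimes F) = -1$, so $\Theta$ has weight $-r$. Hence every weight of $W_{j}$ is at most
\[
	r(1 - k - 3 - j),
\]
which is negative for $k \ge -1$. So any section of $W_{j}$ vanishes at every point $E$ of the reduced stack $\cZ^{\circ}$.
\end{proof}

\begin{lemma}\label{lem:caseII}
In Case \textup{(II)}, $\rH^{3}_{\cZ}(\cM, \cA_{x} \otimes \Theta^{k}) = 0$ for all $k$.
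\end{lemma}

\begin{proof}
From $\cM^{ss}$, first remove the bundles that have at least three Jordan-H\"older factors or two isomorphic ones. They form the preimage of a closed subset of $\rM$. Then remove the remaining decomposable bundles, which are cut out by the closed condition $\dim \Hom(E, E) \ge 2$. Let $\cU$ be the resulting open substack.

The points of $\cZ^{\circ} = \cZ \cap \cU$ are the non-split extensions \eqref{eqn:ses} with $\delta = 0$ in which $E_{1}$ and $E_{2}$ are stable and not isomorphic. In such an extension, $E_{1}$ is the only proper nonzero subsheaf of $E$ with the slope of $E$, and $\Hom(E_{1}, E_{2}) = 0$. Hence the relative Quot scheme of such subsheaves is proper, injective and unramified over $\cU$. It is therefore a closed substack of $\cU$, and $\cZ^{\circ}$ is a disjoint union of nonempty open substacks of the $\cP_{s, e}$ with $\delta = 0$. If $r = 4$, we also remove from $\cU$ the component with $s = 2$, which has codimension four. Now the hypotheses on $\cU$ in Lemma \ref{lem:local} hold, and the fiber of $N$ at $E$ is $\Ext^{1}(E_{1}, E_{2})$.

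Take $E \in \cZ^{\circ}$. The space $\Ext^{1}(E_{2}, E_{1})$ has dimension three. Choose a degree $r$ map from $\PP^{1}$ to its projective space of lines, passing through the class of $E$. Pulling back the universal extension and twisting by $\cO(-s)$, we obtain a family with constant determinant
\[
	0 \to E_{1} \boxtimes \cO(r-s) \to \mathcal{F} \to E_{2} \boxtimes \cO(-s) \to 0
\]
on $C \times \PP^{1}$. It defines a map $\PP^{1} \to \cZ^{\circ}$ through $E$. On this curve, $N \cong \cO(-r)^{3}$. The bundle $\Theta$ is trivial, because $\chi(E_{i} \otimes F) = 0$. Finally, $\cA_{x}$ is filtered by line bundles of degree $r$, $0$ and $-r$. Thus $W_{j}$ is filtered by line bundles of degree at most $-2r$, and any section of $W_{j}$ vanishes at $E$.
\end{proof}

\subsection{The remaining twists}

The weight inequality in Lemma \ref{lem:caseI} fails for $k \le -2$. For these twists we use duality on the smooth variety $\rM$, together with the two results below. When $(r, d) = 1$, let $\cE$ be the Poincar\'e bundle on $C \times \rM$ for which $\det \cE_{x} \cong \Theta^{\ell}$ with $0 < \ell < r$.

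\begin{theorem}[{\cite[Theorems A and 4.1, Corollary 4.3]{LM22}}]\label{thm:LM}
Suppose that $(r, d) = 1$. The bundles $\cE_{x}$ and $\cE_{x}^{*} \otimes \Theta$ are nef. The Fourier-Mukai functor with kernel $\cE$ is fully faithful, and in particular $\rH^{i}(\rM, \cE_{x} \otimes \cE_{x}^{*}) = 0$ for $i \ge 2$.
\end{theorem}

\begin{theorem}[{Le Potier-Sommese, \cite[Theorem 7.3.5]{Laz04}}]\label{thm:LePotier}
Let $W$ be an ample vector bundle of rank $w$ on a smooth projective variety $V$, and let $a > 0$. Then $\rH^{i}(V, \omega_{V} \otimes \wedge^{a}W) = 0$ for $i > w - a$.
\end{theorem}

\begin{lemma}\label{lem:duality}
In Case \textup{(I)}, $\rH^{2}(\rM, \cA_{x} \otimes \Theta^{k}) = 0$ for $k \le -2$.
\end{lemma}

\begin{proof}
The bundle $\cA_{x}$ is self-dual, so this group is dual to
\[
	\rH^{n-2}(\rM, \omega_{\rM} \otimes \cA_{x} \otimes \Theta^{-k}).
\]
For $k = -2$, this is $\rH^{n-2}(\rM, \cA_{x})$, which vanishes by Theorem \ref{thm:LM}. For $k \le -3$, the same theorem shows that
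\[
	W = (\cE_{x} \otimes \Theta) \oplus (\cE_{x}^{*} \otimes \Theta^{-k-1})
\]
is ample. It has rank $2r$, and $\cA_{x} \otimes \Theta^{-k}$ is a direct summand of $\wedge^{2}W$. By Theorem \ref{thm:LePotier}, it is enough that $n > 2r$. This holds because $(n, r)$ is $(6, 2)$ or $(8, 3)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:restriction}]
Let $V = \cA_{x} \otimes \Theta^{k}$. By Lemma \ref{lem:codim}, $\rH^{i}_{\cZ}(\cM, V) = 0$ for $i \le 2$. This gives the statement for $i \le 1$. Since $\rH^{2}(\cM, V) = 0$ by Proposition \ref{prop:stack}, it remains to show that $\rH^{2}(\cM^{s}, V) = 0$. This group injects into $\rH^{3}_{\cZ}(\cM, V)$, which vanishes if $\cZ$ has codimension at least four. Case (I) is covered by Lemmas \ref{lem:caseI} and \ref{lem:duality}, and Case (II) by Lemma \ref{lem:caseII}.
\end{proof}

\section{Cohomology of the tangent bundle}\label{sec:tangent}

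To deduce Theorem \ref{thm:vanishing}, we let the point $x$ vary.

The universal projective bundle on $C \times \rM^{s}$ has an Atiyah class
\[
	\mathrm{at} \in \rH^{1}(C \times \rM^{s}, \cA \otimes \Omega_{C \times \rM^{s}}).
\]
Its component along $C$ defines a map $\kappa : T_{C} \to R^{1}p_{*}\cA$. At a point $x$, this gives the Kodaira-Spencer map $\kappa_{x} : T_{x}C \to \rH^{1}(\rM^{s}, \cA_{x})$. In the coprime case, the next lemma goes back to \cite{NR75}.

\begin{lemma}\label{lem:KS}
If $\rM$ is not classical, then $\kappa_{x}$ is an isomorphism for all $x \in C$.
\end{lemma}

\begin{proof}
By Propositions \ref{prop:stack} and \ref{prop:restriction}, it suffices to show that the corresponding class in $\rH^{1}(\cM, \cA_{x})$ is nonzero. We test it on a Hecke curve.

Let $E'$ be a rank $r$ bundle with determinant $L(-x)$. Choose a local parameter $z$ at $x$ and a local frame $f_{1}, \dots, f_{r}$ of $E'$. For $[a : b] \in \PP^{1}$, adjoin the section $z^{-1}(af_{1} + bf_{2})$ to $E'$. This defines a map $\PP^{1} \to \cM$. With $t = b/a$, the family has the following frames near $x$ over the two standard charts:
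\[
	(z^{-1}(f_{1} + tf_{2}), f_{2}, f_{3}, \dots, f_{r}), \qquad (z^{-1}(t^{-1}f_{1} + f_{2}), f_{1}, f_{3}, \dots, f_{r}).
\]
The transition matrix is the direct sum of an identity matrix and
\[
	\begin{pmatrix} t^{-1} & z \\ 0 & -t \end{pmatrix}.
\]
At $z = 0$, it defines $\cO(-1) \oplus \cO(1) \oplus \cO^{r-2}$. Its derivative in $z$ is a generator of $\Ext^{1}_{\PP^{1}}(\cO(1), \cO(-1))$. So the class is nonzero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vanishing}]
By \eqref{eqn:tangent} and the Leray spectral sequence for $q$,
\begin{equation}\label{eqn:Leray}
	\rH^{1}(\rM^{s}, T_{\rM^{s}} \otimes \Theta^{k}) \cong \rH^{2}(C \times \rM^{s}, \cA \otimes \Theta^{k}).
\end{equation}
We compute the right hand side using $\cR^{i} := R^{i}p_{*}(\cA \otimes \Theta^{k})$. As $\rM^{s}$ may not be proper, we only know at first that these sheaves are quasi-coherent.

\textbf{Step 1.} For a closed point $x$, the resolution of $\CC(x)$ by $\cO_{C}(-x) \to \cO_{C}$ gives an exact sequence
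\begin{equation}\label{eqn:basechange}
	0 \to \cR^{i} \otimes \CC(x) \to \rH^{i}(\rM^{s}, \cA_{x} \otimes \Theta^{k}) \to \mathrm{Tor}_{1}(\cR^{i+1}, \CC(x)) \to 0.
\end{equation}
The generic stalk of $\cR^{i}$ is computed by flat base change. The algebraic closure of $\CC(C)$ is isomorphic to $\CC$ as an abstract field, so Propositions \ref{prop:stack} and \ref{prop:restriction} also apply to the geometric generic point of $C$. Hence $\cR^{2}$ is a torsion sheaf. Similarly, $\cR^{1}$ is torsion if $k \ne 0$, and has rank one if $k = 0$.

\textbf{Step 2.} For $i = 1$, the first map in \eqref{eqn:basechange} is surjective. Indeed, its target is zero if $k \ne 0$, and is the image of $\kappa_{x}$ if $k = 0$. So $\cR^{2}$ is torsion free, and therefore $\cR^{2} = 0$. The group in \eqref{eqn:Leray} is thus $\rH^{1}(C, \cR^{1})$. For $k \ne 0$ it vanishes, because a torsion quasi-coherent sheaf on a curve has no higher cohomology.

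\textbf{Step 3.} Let $k = 0$. Since $\rH^{0}(\rM^{s}, \cA_{x}) = 0$ for all $x$, \eqref{eqn:basechange} shows that $\cR^{1}$ is torsion free. By Lemma \ref{lem:KS}, $\kappa : T_{C} \to \cR^{1}$ is injective on every fiber. So its cokernel is torsion free of rank zero, and $\kappa$ is an isomorphism.
\end{proof}

\begin{remark}\label{rmk:Atiyah}
The proof shows that contraction with $\mathrm{at}$ is an isomorphism $\rH^{1}(C, T_{C}) \to \rH^{2}(C \times \rM^{s}, \cA)$.
\end{remark}

\section{Deformations of the ring of theta functions}\label{sec:deformation}

We now turn to Theorem \ref{thm:deformation}. For a graded algebra $R$, the degree $j$ part of $T^{1}_{R}$ classifies the graded square-zero extensions of $R$ by the shifted module $R(j)$. We need the following version of Schlessinger's comparison \cite{Sch73}, which allows singularities.

\begin{lemma}\label{lem:T1}
Let $A$ be an ample line bundle on a normal projective variety $V$ of positive dimension, and let $R = R(V, A)$. Let $V^{\circ} \subset V$ be a smooth open subset whose complement has codimension at least two. If $\rH^{1}(V^{\circ}, A^{j}) = 0$, then there is a natural injection
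\[
	(T^{1}_{R})_{j} \hookrightarrow \rH^{1}(V^{\circ}, T_{V^{\circ}} \otimes A^{j}).
\]
In addition, the first order deformations of $V$ inject into $\rH^{1}(V^{\circ}, T_{V^{\circ}})$.
\end{lemma}

\begin{proof}
Let $U \subset \Spec R$ be the $\GG_{m}$-bundle over $V^{\circ}$. The ring $R$ is normal and the complement of $U$ has codimension at least two, so $\rH^{0}(U, \cO_{U}) = R$. It follows that a square-zero extension $\widetilde{R}$ of $R$ by $R$ is the ring of functions on its restriction to $U$. In particular, $\widetilde{R}$ splits if its restriction does. Hence $T^{1}_{R}$ injects into $\rH^{1}(U, T_{U})$.

The degree $j$ part of the direct image of $T_{U}$ on $V^{\circ}$ is an extension of $T_{V^{\circ}} \otimes A^{j}$ by $A^{j}$. This gives the first statement. For the second, the same argument shows that a splitting over $V^{\circ}$ extends uniquely over every affine open subset of $V$.
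\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:deformation}]
By Lemma \ref{lem:codim} and \eqref{eqn:linebundles},
\[
	\rH^{1}(\rM^{s}, \Theta^{k}) \cong \rH^{1}(\cM^{ss}, \Theta^{k}) \cong \rH^{1}(\rM, \Theta^{k}) = 0
\]
for all $k$. So Lemma \ref{lem:T1} applies to $\rM^{s} \subset \rM$ and $A = \Theta^{m}$. By Theorem \ref{thm:vanishing}, $T^{1}_{R}$ is concentrated in degree zero. Moreover, both $T^{1}_{R}$ and the space of first order deformations of $\rM$ inject into $\rH^{1}(\rM^{s}, T_{\rM^{s}})$, which has dimension $3g - 3$.

Take a family of curves over a smooth pointed base whose completion is the universal deformation of $C$. After an \'etale base change, $L$ extends to the family. The relative moduli space is flat over the base, since it is a GIT quotient of a smooth family in characteristic zero. By \eqref{eqn:linebundles}, $\Theta$ lifts to every infinitesimal neighborhood of the central fiber, and so do all sections of its nonnegative powers. We obtain formal deformations of $\rM$ and $R$ over $B = \CC[[t_{1}, \dots, t_{3g-3}]]$.

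We claim that the resulting Kodaira-Spencer map
\[
	\tau : \rH^{1}(C, T_{C}) \to \rH^{1}(\rM^{s}, T_{\rM^{s}})
\]
is injective. For $a \in \rH^{1}(C, T_{C})$, the universal projective bundle extends over the first order deformation of $C \times \rM^{s}$ with class $a + \tau(a)$. The obstruction to such an extension is the contraction of this class with $\mathrm{at}$, so the contraction is zero. If $\tau(a) = 0$, then $a = 0$ by Remark \ref{rmk:Atiyah}. This proves the claim.

By counting dimensions, $\rH^{1}(C, T_{C})$ maps isomorphically onto the first order deformations of $R$, and onto those of $\rM$. Each of the two deformation functors has a hull $H$ \cite{Sch68}, which is a quotient of a power series ring in $3g - 3$ variables. The classifying map $H \to B$ is bijective on cotangent spaces. It is therefore an isomorphism.
\end{proof}

\begin{remark}\label{rmk:sharp}
Suppose that $R = \CC[x_{1}, \dots, x_{N}]/(f_{1}, \dots, f_{c})$ is a positively graded complete intersection and is not a polynomial ring. We may take $c \ge 1$ and assume that no $f_{i}$ has a linear term. Then $T^{1}_{R}$ is the cokernel of the Jacobian matrix, whose entries vanish at the origin. So adding a constant to $f_{1}$ gives a nonzero element of $T^{1}_{R}$ of negative degree.

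This applies to $R(\rM, \Theta)$ in three of the four classical cases. In the fourth, $\rM = \PP^{3}$ and $T^{1}_{R} = 0$. Thus none of the classical cases can be included in Theorem \ref{thm:deformation}.
\end{remark}

\section{Extensions of $\rM(r, L)$}\label{sec:extension}

It remains to prove Theorem \ref{thm:extension} and Corollary \ref{cor:ci}. The link between extensions and deformations of negative degree is due to Pinkham \cite{Pin74} and B\u{a}descu \cite{Bad90}. We include the short argument.

\begin{lemma}\label{lem:cone}
Let $Y$ be an extension of a normal projective variety $V$ of positive dimension. Set $A = \cO_{Y}(V)|_{V}$ and $R = R(V, A)$. Suppose that $\rH^{1}(V, A^{j}) = 0$ for all $j$, and that $(T^{1}_{R})_{j} = 0$ for $j < 0$. Then $Y$ is a cone.
\end{lemma}

\begin{proof}
Let $S = R(Y, \cO_{Y}(V))$, and let $t \in S_{1}$ be an equation of $V$. The maps
\[
	\rH^{1}(Y, \cO_{Y}((j-1)V)) \to \rH^{1}(Y, \cO_{Y}(jV))
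\]
are surjective. These groups vanish for $j \ll 0$ by the lemma of Enriques-Severi-Zariski, so they vanish for all $j$. Hence $S/tS \cong R$.

We construct compatible graded algebra sections $\sigma_{j} : R \to S/t^{j}S$, starting from the identity $\sigma_{1}$. Given $\sigma_{j}$, pull back the square-zero extension
\[
	0 \to R(-j) \to S/t^{j+1}S \to S/t^{j}S \to 0
\]
along $\sigma_{j}$. The result has a class in $(T^{1}_{R})_{-j} = 0$, so it splits, and a splitting gives $\sigma_{j+1}$. In each degree the $\sigma_{j}$ stabilize, and they define a section $R \to S$. The induced map $R[t] \to S$ is surjective by the graded Nakayama lemma. It is injective because $t$ is not a zero divisor. Thus $Y = \Proj R[t]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:extension}]
Let $Y$ be an extension of $\rM$. Its normal bundle is $\Theta^{m}$ for some $m \ge 1$. If $\rM$ is not classical, then $Y$ is a cone by \eqref{eqn:linebundles}, Theorem \ref{thm:deformation} and Lemma \ref{lem:cone}. If $\rM = \PP^{3}$, the Euler sequence gives $\rH^{1}(T_{\PP^{3}}(k)) = 0$ for all $k$. So $Y$ is again a cone, by Lemmas \ref{lem:T1} and \ref{lem:cone}.

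In the three remaining cases, Example \ref{ex:classical} presents $\rM$ as a weighted complete intersection of forms $f_{i}$ of degrees $e_{i}$. Add a variable $t$ of weight one, choose general constants $c_{i}$, and define
\[
	Y := \{f_{i} = c_{i}t^{e_{i}} \text{ for all } i\}.
\]
This is a complete intersection that avoids the singular locus of the ambient space, and $\rM = \{t = 0\}$ is an ample Cartier divisor on it. The complement $Y \setminus \rM$ is a general fiber of the map $(f_{i})$ between affine spaces, so it is smooth. Also, $Y$ is smooth at every smooth point of $\rM$. By Serre's criterion, $Y$ is normal, and it is irreducible because it is connected. Finally, $Y$ is not a cone, since $\Spec R(\rM, \Theta)$ is singular at its vertex.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ci}]
Suppose that $\rM = D_{1} \cap \dots \cap D_{c}$ is a complete intersection of ample divisors in a smooth projective variety $X$, with $c \ge 1$. Let $Y = D_{1} \cap \dots \cap D_{c-1}$, which is $X$ if $c = 1$. Then $Y$ is a connected local complete intersection, and $\rM$ is an ample Cartier divisor on it. The singular locus of $Y$ meets $\rM$ only in singular points of $\rM$, so it has codimension at least two in $Y$. Hence $Y$ is normal.

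By Theorem \ref{thm:extension}, $Y$ is the cone associated with some $R = R(\rM, \Theta^{m})$. Looking at the vertex, we see that $R$ is a graded complete intersection. If $R$ is a polynomial ring, then $T^{1}_{R} = 0$. Otherwise, $T^{1}_{R}$ has an element of negative degree by Remark \ref{rmk:sharp}. Both alternatives contradict Theorem \ref{thm:deformation}.
\end{proof}

\end{document}
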